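# The cost of halving unit balls: sharp bounds for line and hyperplane separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $n$ pairwise disjoint unit disks such that every halving line meets $\Omega(\sqrt{n\log n})$ of them. This matches the 1989 upper bound of Alon, Katchalski and Pulleyblank, and gives a negative answer in the plane to a question of Hoffmann, Kusters and Miltzow. In every dimension $d\ge3$ we answer their question positively: some halving hyperplane meets $O(n^{1-1/d})$ balls. More generally, we determine up to constant factors the worst-case size of a hyperplane separator for $n$ unit balls with $m$ intersecting pairs and imbalance $\varepsilon$, uniformly in all three parameters. This settles the trade-off between balance and size asked for by Carmi et al.

## 1. Introduction

Consider $n$ closed balls of radius one in $\mathbb R^d$, which may overlap or coincide.

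- A hyperplane is **$\varepsilon$-balanced** if each of its open half-spaces contains at most $(\frac12+\varepsilon)n$ centers. It is **halving** if it is $0$-balanced.
- A hyperplane is **weakly $\varepsilon$-balanced** if each open half-space entirely contains at most $(\frac12+\varepsilon)n$ balls.

Every $\varepsilon$-balanced hyperplane is weakly $\varepsilon$-balanced. Let $s_d(n,m,\varepsilon)$ be the least $s$ such that every family of $n$ unit balls in $\mathbb R^d$ with at most $m$ intersecting pairs has an $\varepsilon$-balanced hyperplane meeting at most $s$ balls. Implied constants depend only on $d$.

### Previous results

Alon, Katchalski and Pulleyblank [1] proved that for $n$ disjoint unit disks there is a direction in which every line meets $O(\sqrt{n\log n})$ disks. Hence $s_2(n,0,0)=O(\sqrt{n\log n})$. Their theorem is sharp, but the lower bound only supplies *some* bad line in each direction, and that line need not be halving. For halving lines the known lower bound was $\Omega(\sqrt n)$.

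Hoffmann, Kusters and Miltzow [6] give the bound $s_d(n,0,\varepsilon)=O((n/\varepsilon)^{1-1/d})$. They close their paper with the following question.

> Is it true that for every set of $n$ disjoint unit balls in $\mathbb R^d$ there exists a halving hyperplane that intersects $O(n^{(d-1)/d})$ of the balls?

For $d=3$ they note an upper bound of $O(n^{3/4})$ and leave even $o(n^{3/4})$ open.

Carmi et al. [2] allowed the disks to intersect. They found a line meeting $O(\sqrt{(m+n)\log n})$ disks with at most $2n/3$ disks on each side, and a line meeting $O(\sqrt{m+n})$ disks with at most $4n/5$ on each side. They showed that a logarithm is unavoidable for lines through a prescribed centerpoint. They asked for better balance, and for the trade-off between balance and size.

For separators of unrestricted shape, Fox and Tidor [5] recently proved the optimal bound $O(m^{1/d}n^{1-2/d})$ for intersection graphs of balls and spheres, with balance $2/3$.

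### New results

Our main result is the following construction.

**Theorem 1.** *There is a constant $K_0$ such that, for all integers $K\ge K_0$ and $n\ge 2^{20K}$, there are $n$ pairwise disjoint unit disks in the plane for which every weakly $2^{-6K}$-balanced line meets at least $\sqrt{nK}/250$ disks. In particular,*
$$s_2(n,0,0)=\Theta(\sqrt{n\log n}).$$

It is the hard part of the complete answer.

**Theorem 2.** *Fix $d\ge2$ and let $n$ be sufficiently large. Uniformly for $0\le m\le\binom n2$ and $0\le\varepsilon\le\frac14$, with $1/0=\infty$,*
$$s_2(n,m,\varepsilon)=\Theta\left(\sqrt{(m+n)\,\log\Big(2+\min\Big\{\frac1\varepsilon,\ \frac{n^2}{m+n}\Big\}\Big)}\right),$$
$$s_d(n,m,\varepsilon)=\Theta\big((m+n)^{1/d}\,n^{1-2/d}\big)\qquad(d\ge3).$$
*The lower bounds hold even for weakly balanced hyperplanes. An $\varepsilon$-balanced hyperplane attaining the upper bound can be found in $O(n)$ time with probability at least $3/4$.*

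Thus the question in [6] has a positive answer exactly when $d\ge3$. In the plane, the logarithm in [2] can be removed at balance $2/3$, and at every fixed balance above $1/2$. The price of approaching $1/2$ is the factor $\sqrt{\log(1/\varepsilon)}$, compared with $\varepsilon^{-1/2}$ in [6].

There is also a continuous consequence. A convex planar set of area one has an area-bisecting chord of bounded length; see [3] for the sharp bound. No bound survives without convexity.

**Corollary 3.** *For every $L$ there is a compact planar set of area one that meets each of its area-bisecting lines in length at least $L$.*

### Ideas and credit

We start with a continuously turning line and about $R^2/K$ disks, arranged as a Besicovitch set, such that the line always meets $\Omega(R)$ disks. This uses the classical binary-digit construction, in the form of Keich [7], and Pál's joins from the Kakeya needle problem.

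The turning line is not halving. Each time it crosses a center, we could restore the balance by having it cross a distant extra center in the opposite sense. But there may be on the order of $KR^2$ crossings, so the extra centers would destroy the gain.

The key step is Lemma 5, which lets many sheared and reflected copies of a configuration share one set of correcting centers. It roughly halves the number of uncorrected crossings per copy, at almost no cost in points. After $O(\log K)$ rounds we can afford to correct the rest individually. Reusing one point for many halving lines is an idea from the constructions of Tóth [10] and Nivasch [8]. Here it has to work for a continuum of directions and a prescribed pattern of crossings.

The upper bounds are a discrete application of the Fourier method that Falconer [4] and Oberlin and Stein [9] used for the Radon transform. All proofs below are self-contained.

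## 2. The planar construction

### 2.1 Gadgets

A **sweep** is a family of lines
$$\ell_a:\ y=ax+b(a),\qquad a\in I,$$
where $I$ is a compact interval and $b$ is continuous and linear on each of finitely many **pieces** of $I$. We think of the slope $a$ as time. The **span** of the sweep is $|I|$. Its **nodes** are the endpoints of the pieces, including those of $I$. On a piece where $b'=-x_0$, all lines pass through one point with abscissa $x_0$, called the **pivot**.

For a point $p=(x,y)$, put
$$h_p(a)=ax+b(a)-y.$$
Thus $p$ is below $\ell_a$ when $h_p(a)>0$. We say $p$ is **crossed** at time $a$ if $h_p(a)=0$.

A **gadget** is a sweep together with a finite point set $P$ satisfying three conditions.

- **(G1)** Any two distinct points $(x,y),(x',y')\in P$ satisfy either $|x-x'|>2$, or $x=x'$ and $|y-y'|>2$.
- **(G2)** No point of $P$ is crossed at a node. Consequently, each point is crossed at most once per piece.
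- **(G3)** The step function $B(a)=\#\{p\in P:h_p(a)>0\}$ satisfies $|B(a+)-B(a-)|\le1$ at every interior time.

A **jump** is a time at which $B(a+)\ne B(a-)$. Simultaneous crossings may cancel, in which case there is no jump.

A gadget is **$(M,W)$-heavy** if, for all $a\in I$ and $|t|\le W$, at least $M$ points $p\in P$ satisfy $|h_p(a)-t|\le\frac{31}{32}$.

Translations and shears $(x,y)\mapsto(x,y+cx)$ map gadgets to gadgets. They preserve the span, the number of jumps and heaviness.

### 2.2 A Besicovitch gadget

**Lemma 4.** *Let $K\ge2$ be an integer, $0<\tau\le1$ and $W\ge1$. Put $N=4^K$ and $R=(W+1)N^2/\tau$. There is an $(R/10,W)$-heavy gadget of span $\tau$ with at most $9R^2\tau/K$ points and at most $9KR^2\tau$ jumps.*

*Proof.* **The sweep.** We first work with slopes in $[0,1]$. For $0\le j<N$ write
$$\frac jN=\sum_{i=1}^{2K}e_i(j)2^{-i}\quad\text{with } e_i(j)\in\{0,1\},\qquad \beta_j=-\frac1K\sum_{i=1}^{2K}i\,e_i(j)2^{-i}.$$
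Let $\gamma=N^{-2}$. The intervals $[j/N,j/N+\gamma]$, $1\le j<N$, are the *joins*. The closure of the rest of $[j/N,(j+1)/N]$ is the $j$th *main piece*. Define a continuous function $\beta$ that equals $\beta_j$ on the $j$th main piece and is linear on each join. There are fewer than $2N$ pieces. Put $\lambda_a(x)=ax+\beta(a)$.

As $j$ increases, the digit $e_i(j)$ changes fewer than $2^i$ times. Hence the total variation of $\beta$ is at most
$$\frac1K\sum_{i=1}^{2K}i=2K+1.\tag{1}$$

**The region.** For a piece $J$ with pivot abscissa $x_J$, let
$$\Omega_J=\{(x,y):\ x_J\le x\le x_J+1,\ \ |y-\lambda_a(x)|\le\gamma\text{ for some }a\in J\}.$$
If $J$ is a join, each vertical section of $\Omega_J$ lies in an interval of length $3\gamma$.

All main pieces have $x_J=0$. Fix $x\in[0,1]$ and let $r=\lceil Kx\rceil\le K$. On the $j$th main piece,
$$\lambda_a(x)=\Big(a-\frac jN\Big)x+\sum_{i=1}^{2K}e_i(j)2^{-i}\Big(x-\frac iK\Big).$$
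The first term lies in $[0,1/N]$. The sum over $i\le r$ takes at most $2^r$ values. The sum over $i>r$ is nonpositive, with absolute value at most
$$\sum_{i>r}2^{-i}\,\frac{i-r+1}K\le\frac{3\cdot2^{-r}}K.$$
So the section at $x$ of the union of the main regions is covered by $2^r$ intervals of length $3\cdot2^{-r}/K+1/N+2\gamma$. Their total length is at most $3/K+3\cdot2^{-K}\le6/K$.

Now put $H=R\tau=(W+1)N^2$ and apply $(x,y)\mapsto(Rx,Hy)$ to the lines and regions. The sweep acquires span $\tau$, and the thickening $\gamma$ becomes $H\gamma=W+1$.

**The points.** Let
$$\Lambda=\Big\{\Big(3i,\ \tfrac52j+o_i\Big):i,j\in\mathbb Z\Big\},\qquad o_i=\tfrac54\lfloor i/2\rfloor.$$
We claim that in at least one of any three consecutive columns, a nonvertical line passes within vertical distance $15/16$ of a point of $\Lambda$.

Otherwise its heights in these columns are congruent modulo $5/2$ to $o_i+\frac54+\delta_i$, with $|\delta_i|<5/16$. The second difference of the heights is $0$. That of the $o_i$ is $\pm5/4$, and that of the $\delta_i$ has absolute value less than $5/4$. This is impossible modulo $5/2$, which proves the claim.

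Take the points of $\Lambda$ in the union of the scaled regions. Move them vertically, one at a time, by less than $1/32$. Choose each new position off the lines at the nodes, and off the finitely many lines of the sweep through previously placed points. The resulting set $P$ satisfies (G1) and (G2). No two points are crossed simultaneously, so it also satisfies (G3).

Each scaled region has width $R\ge512$, so it spans at least $\lfloor R/9\rfloor\ge R/10$ disjoint triples of consecutive columns. Apply the claim to a line of the sweep shifted vertically by at most $W$. The points it gives in these columns lie in the region, because the thickening is $W+1$. Thus the gadget is $(R/10,W)$-heavy.

**Counting.** Each region spans at most $R$ columns. A vertical interval of length $L\ge2$ contains at most $L$ points of $\Lambda$, and all our scaled covering intervals have length at least $2$. So the main regions contribute at most $6RH/K$ points. The joins contribute at most $N\cdot R\cdot3H\gamma=3RH/N$. Therefore $|P|\le9RH/K$.

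Each point from a join is crossed fewer than $2N$ times, giving at most $6RH$ crossings. In a column with $0\le x\le R$, the height of the sweeping line has total variation at most $(2K+2)H$, by (1). A piece on which this height changes by $L$ has at most $L/2+1$ crossings in that column. The column therefore has at most $(K+1)H+2N\le(K+2)H$ crossings.

In total there are at most $(K+8)RH\le9KRH$ jumps. Since $RH=R^2\tau$, the lemma follows. ∎

### 2.3 Sharing the correcting points

**Lemma 5.** *Suppose there is an $(M,W)$-heavy gadget of span $\tau$ with $n$ points and $v$ jumps. For every integer $T\ge1$ there is an $(M,W)$-heavy gadget of span $2T\tau$ with at most $2Tn+v$ points and at most $T(v+5n)$ jumps.*

*Proof.* Shear the given gadget so that $I=[-\tau,0]$. Let $S_+$ and $S_-$ be the sets of times at which $B$ jumps up and down, respectively. Since $|S_+|-|S_-|=B(0)-B(-\tau)\le n$, we have
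$$|S_+|\le\frac{v+n}2.\tag{2}$$
Let $D$ be sufficiently large in terms of the gadget and $T$, and put $c(s)=b(s)+Ds$. This function is strictly increasing on $[-\tau,0]$.

**The new sweep.** For $0\le j<T$ define two *phases*, each parametrized by a *local time* $s\in[-\tau,0]$:
$$\text{left phase }j:\ \ a=2\tau j+s,\qquad\qquad\text{right phase }j:\ \ a=2\tau j-s.$$
The $2T$ phases tile $[-\tau,(2T-1)\tau]$, alternating between left and right. In every phase let the intercept be $c(s)$. Adjacent phases assign the same local time, $0$ or $-\tau$, to their common endpoint. So the intercept is continuous. The new nodes are the times whose local time is an old node.

**The new points.** For $p=(x,y)\in P$, write $Z=D-x$ and define
$$p_i^L=(-Z,\ y-2\tau iZ),\qquad p_i^R=(Z,\ y+2\tau iZ),\qquad 0\le i<T.$$
The copy $\{p_i^L:p\in P\}$ *belongs to* left phase $i$, and the copy $\{p_i^R:p\in P\}$ belongs to right phase $i$. To these $2T$ copies add the single set
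$$Q=\{(0,c(s_0)):s_0\in S_-\}.$$
There are at most $2Tn+v$ points.

We check (G1). For large $D$, the left copies, the right copies and $Q$ are horizontally far apart, and the points of $Q$ are vertically far apart. Two points on the same side with different abscissae are more than $2$ apart horizontally. If they have the same abscissa, then either they lie in one copy, where (G1) is inherited, or their vertical distance tends to infinity with $D$.

**Crossings of the copies.** Substituting $Ds=Zs+xs$ gives the following values of the new function $h$.

| Point | In left phase $j$ | In right phase $j$ |
|---|---|---|
| $p_i^L$ | $h_p(s)+2Z\tau(i-j)$ | $h_p(s)+2Z\,(s+\tau(i-j))$ |
| $p_i^R$ | $h_p(s)+2Z\,(s+\tau(j-i))$ | $h_p(s)+2Z\tau(j-i)$ |

Fix a phase. There are three kinds of copies.

*(a) Its own copy.* The value is exactly $h_p(s)$. This copy reproduces the old crossings in local time. It also shows that the new configuration is $(M,W)$-heavy.

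*(b) Copies of other, nonadjacent phases.* The coefficient of $2Z$ has absolute value at least $\tau$, while $h_p$ is bounded independently of $D$. These points are not crossed during the phase.

*(c) Copies of adjacent phases.* Let $\sigma\in\{0,-\tau\}$ be the local time of the common endpoint. The value is
$$h_p(s)+2(D-x)(s-\sigma).$$
For large $D$ this is strictly increasing in $s$, and it is nonzero at $\sigma$ by (G2). It therefore has at most one zero, and that zero satisfies $0<|s-\sigma|=O(1/D)$. For large $D$, the zero is interior to the piece with endpoint $\sigma$ and differs from every old crossing time.

If that piece has pivot abscissa $x_0$, the zero is given by
$$s-\sigma=-\frac{h_p(\sigma)}{2D-x-x_0}.$$
Two points $p,p'$ have the same zero only if
$$h_p(\sigma)(2D-x'-x_0)=h_{p'}(\sigma)(2D-x-x_0).$$
If this holds identically in $D$, then $h_p(\sigma)=h_{p'}(\sigma)\ne0$ and $x=x'$, so $p=p'$. For distinct points it thus holds for at most one $D$. Hence, for large $D$, the adjacent copies produce at most $2n$ crossings in the phase, all at distinct times.

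**Cancellation.** In every phase, the value of $h$ for $(0,c(s_0))\in Q$ is $c(s)-c(s_0)$. This point is crossed only at local time $s_0$, which is not a node. It is below the line exactly when $s>s_0$.

The number of points below the line, among $Q$ and the phase's own copy, is therefore
$$B(s)+\#\{s_0\in S_-:s_0<s\}.$$
The jumps at $S_-$ cancel, and only the unit jumps at $S_+$ remain. The crossings in (c) add at most $2n$ unit jumps at other times.

This proves (G2) and (G3). By (2), the total number of jumps is at most $2T(|S_+|+2n)\le T(v+5n)$. ∎

### 2.4 Closing the sweep

**Lemma 6.** *Suppose there is an $(M,W)$-heavy gadget of span $2/\sqrt3$ with $n$ points and $v$ jumps. For every even $n'\ge9n+3v$ there is a set of $n'$ points, pairwise more than $2$ apart, with the following property. In every direction there is a halving line $\ell$ such that each parallel line within distance $W/2$ of $\ell$ passes within distance $31/32$ of at least $M$ points.*

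*Proof.* Shear the gadget so that its slopes run from $-1/\sqrt3$ to $1/\sqrt3$. Translate it so that its first and last lines meet at the origin. Its lines now have angles in $[-\pi/6,\pi/6]$.

Write $e(\theta)=(\cos\theta,\sin\theta)$ and $\nu(\theta)=(-\sin\theta,\cos\theta)$. For large $D$, consider the equilateral triangle with vertices
$$z_0=0,\qquad z_1=De(\pi/6),\qquad z_2=De(-\pi/6).$$
For $i=0,1,2$, rotate a copy of the gadget by $i\pi/3$ and translate it by $z_i$. The $3n$ points are pairwise more than $2$ apart.

The three sweeps run from the line $z_2z_0$ to $z_0z_1$, then to $z_1z_2$, and then back to $z_2z_0$. Together they form a family of oriented lines
$$\ell(\theta)=\{z:z\cdot\nu(\theta)=g(\theta)\},\qquad -\pi/6\le\theta\le5\pi/6.$$
The function $g$ is Lipschitz and vanishes at both ends. It extends to a Lipschitz function on $\mathbb R$ by $g(\theta+\pi)=-g(\theta)$. By (G2), and since $D$ is large, none of the points lies on a side line of the triangle.

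Let $F(\theta)$ count the points with $z\cdot\nu(\theta)<g(\theta)$. In the coordinates of any one copy, the points of the other two have $|x|=D\sqrt3/2+O(1)$. For large $D$ their functions $h$ are strictly monotone during that copy's sweep, so each of them is crossed at most once in it. Hence the absolute values of the jumps of $F$ on $[-\pi/6,5\pi/6]$ sum to at most $3(v+2n)$.

We cancel these jumps with distant points. For $\theta_0\in(-\pi/6,5\pi/6)$, let $z=re(\theta_0)+g(\theta_0)\nu(\theta_0)$. Then
$$z\cdot\nu(\theta)-g(\theta)=-r\sin(\theta-\theta_0)+\big[g(\theta_0)\cos(\theta-\theta_0)-g(\theta)\big].$$
The bracket is Lipschitz and vanishes on $\theta_0+\pi\mathbb Z$. Its absolute value is thus at most a constant, independent of $r$, times $|\sin(\theta-\theta_0)|$. For large $|r|$, adding $z$ therefore changes the jump of $F$ at $\theta_0$ by $\operatorname{sign}(r)$, and changes no other jump in the interval.

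Add at most $3v+6n$ such points, each far from all earlier ones, to cancel every jump. Now $F$ is constant outside a finite set of interior angles. The first and last lines coincide, have opposite orientations, and contain no point. So $F(-\pi/6)+F(5\pi/6)$ is the total number of points. This total is therefore even, and the constant value of $F$ is half of it.

We reach $n'$ points by adding pairs with the same $\theta_0$ and opposite signs of $r$, which creates no jumps. All but finitely many $\ell(\theta)$ then have exactly $n'/2$ points on each side. By continuity, every $\ell(\theta)$ has at most $n'/2$ points on each open side, and so is halving.

Finally, in the coordinates of the relevant copy, a parallel line within distance $W/2$ of $\ell(\theta)$ has vertical offset at most $W$. Heaviness gives the required $M$ points, since Euclidean distance to a line is at most vertical distance. ∎

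### 2.5 Proof of Theorem 1 and Corollary 3

Set
$$T=6K^2,\qquad k=\lceil2\log_2K\rceil,\qquad \tau=\frac2{\sqrt3}(2T)^{-k},\qquad R=\frac{\sqrt{nK}}{25},\qquad W=2^{-4K}R\tau-1.$$
Since $(2T)^k=2^{O(\log^2K)}$, for large $K$ we have $2^{-K}\le\tau\le1$. Hence $W+1\ge2^{-5K}R$. As $n\ge2^{20K}$, we also have $W\ge44$.

Start with the gadget of Lemma 4 and apply Lemma 5 a total of $k$ times. After $i$ rounds, the gadget has at most $A_i$ points and $V_i$ jumps *per unit of span*, where
$$A_0=\frac{9R^2}K,\qquad V_0=K^2A_0,\qquad A_{i+1}=A_i+\frac{V_i}{2T},\qquad V_{i+1}=\frac{V_i+5A_i}2.$$
We claim that for $0\le i\le k$,
$$A_i\le2A_0,\qquad V_i\le(10+2^{-i}K^2)A_0.$$
Both hold for $i=0$. If they hold below $i$, the bound on $V_i$ follows directly from its recurrence. Using $k\le K^2$, we also get
$$A_i=A_0+\frac1{2T}\sum_{j<i}V_j\le A_0+\frac{10k+2K^2}{12K^2}A_0\le2A_0.$$
This proves the claim. In particular, $V_k\le11A_0$.

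The final gadget is $(R/10,W)$-heavy and has span $2/\sqrt3$. Nine times its number of points plus three times its number of jumps is at most
$$\frac2{\sqrt3}\,(18+33)A_0<\frac{531R^2}K=\frac{531}{625}\,n\le n-1.$$
Apply Lemma 6 with the even number $n'\in\{n-1,n\}$, and center a unit disk at each point. If $n$ is odd, add one more disjoint disk anywhere.

Let $\lambda$ be any line, and let $\ell$ be the parallel line given by Lemma 6. Suppose their distance exceeds $W/2$. Then the open side of $\lambda$ containing $\ell$ entirely contains the following disks:

- the at least $n'/2$ disks whose centers lie on $\ell$ or on its far side from $\lambda$;
- for each $j=1,\dots,\lfloor W/4\rfloor-1$, the at least $R/10$ disks whose centers are within $31/32$ of the parallel line at distance $2j$ from $\ell$ towards $\lambda$.

These groups are disjoint, and $\lfloor W/4\rfloor-1\ge(W+1)/5$. So the number of disks on that side is at least
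$$\frac{n-1}2+\frac{R(W+1)}{50}\ \ge\ \frac{n-1}2+\frac{2^{-5K}Kn}{31250}\ >\ \Big(\frac12+2^{-6K}\Big)n,$$
provided $K_0$ is large enough.

Consequently, every weakly $2^{-6K}$-balanced line is within distance $W/2$ of the corresponding $\ell$. It passes within $31/32$ of at least $R/10=\sqrt{nK}/250$ centers.

Taking $K=\lfloor(\log_2n)/20\rfloor$ gives $s_2(n,0,0)=\Omega(\sqrt{n\log n})$. The matching upper bound is in [1] and is reproved below. This proves Theorem 1. ∎

For Corollary 3, take the union of these disks, which has area $\pi n$. An area-bisecting line is weakly $0$-balanced. It therefore passes within $31/32$ of at least $\sqrt{nK}/250$ centers, and cuts each of those disks in a chord of length more than $1/3$. After rescaling to area one, the total length is $\Omega(\sqrt K)$. Since $K$ can be arbitrarily large, the corollary follows. ∎

## 3. The upper bounds in Theorem 2

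From now on put $q=n^2/(m+n)$, so that $1\le q\le n$. Let $p_1,\dots,p_n$ be the centers, and define
$$\Phi(\xi)=\sum_{j=1}^ne^{2\pi i\,p_j\cdot\xi}.$$

**Most directions are good.** Let $\psi(x)=\prod_{l=1}^d\max\{0,1-2d|x_l|\}$. Its Fourier transform is a product of squared sinc functions. It is integrable, nonnegative, and at least some $c_d>0$ on the unit ball. Also, $\psi(p_j-p_l)=0$ unless the two balls intersect. By Fourier inversion,
$$c_d\int_{|\xi|\le1}|\Phi|^2\le\int\widehat\psi\,|\Phi|^2=\sum_{j,l}\psi(p_j-p_l)\le n+2m.$$
By polar coordinates and Markov's inequality, a uniformly random unit vector $u$ satisfies
$$\int_0^1|\Phi(ru)|^2r^{d-1}\,dr\le C_d(m+n)\tag{3}$$
with probability at least $3/4$. Fix such a $u$.

**Counting centers in a slab.** The function
$$\varphi(t)=\Big(\frac{\sin(\pi t/2)}{\pi t/2}\Big)^2=\int_{-1/2}^{1/2}2(1-2|r|)e^{2\pi irt}\,dr$$
is nonnegative, and is at least $4/\pi^2$ on $[-1,1]$. Hence, for all $t\in\mathbb R$ and $w\ge1$,
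$$\#\{j:|p_j\cdot u-t|\le w\}\le\frac{\pi^2}4\sum_j\varphi\Big(\frac{p_j\cdot u-t}w\Big)\le10w\int_0^{1/w}|\Phi(ru)|\,dr.$$
Split the integral at $\eta/w$, where $0<\eta\le1$. Use $|\Phi|\le n$ on the first part, and Cauchy–Schwarz with (3) on the second. This gives
$$\#\{j:|p_j\cdot u-t|\le w\}\le10\eta n+Cw\sqrt{m+n}\,\Big(\int_{\eta/w}^{1/w}r^{1-d}\,dr\Big)^{1/2}.\tag{4}$$

**Exact halving.** Take $w=1$ and $\eta=q^{-1/d}$, and recall that $\sqrt{m+n}=nq^{-1/2}$. If $d\ge3$, the integral in (4) is at most $\eta^{2-d}$. So *every* hyperplane orthogonal to $u$ meets
$$O(nq^{-1/d})=O\big((m+n)^{1/d}n^{1-2/d}\big)$$
balls. If $d=2$, the integral equals $\ln(1/\eta)$, and every line orthogonal to $u$ meets $O(\sqrt{(m+n)\log(2+q)})$ disks.

These bounds apply in particular to the halving hyperplane $z\cdot u=t_0$, where $t_0$ is a median of the numbers $p_j\cdot u$.

**Approximate halving in the plane.** Let $d=2$ and $\varepsilon>0$. With $\eta=\varepsilon/20$, inequality (4) says that each slab orthogonal to $u$ of half-width $w\ge1$ contains at most
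$$\frac{\varepsilon n}2+wY\quad\text{centers},\qquad\text{where } Y=C\sqrt{(m+n)\ln(20/\varepsilon)}.\tag{5}$$
Let $w_0$ be the $(\lfloor\varepsilon n\rfloor+1)$st smallest of the numbers $|p_j\cdot u-t_0|$. The closed slab of half-width $w_0$ about $t_0$ contains more than $\varepsilon n$ centers. By (5),
$$\varepsilon n<2Y\max\{w_0,2\}.$$

If $w_0\le2$, then (5) with $w=1$ shows that the halving line meets at most $3Y$ disks.

If $w_0>2$, the open interval $(t_0-w_0,t_0+w_0)$ contains at most $\varepsilon n$ projected centers. Every line $z\cdot u=t$ with $t$ in this interval is thus $\varepsilon$-balanced. The interval contains $\lfloor2w_0/3\rfloor\ge w_0/3$ disjoint, equally spaced closed intervals of length $2$. One of them contains at most $3\varepsilon n/w_0<6Y$ projected centers. The line through its midpoint meets fewer than $6Y$ disks.

The better of this line and the halving line attains the planar bound in Theorem 2.

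**Running time.** Choose $u$ at random and compute $t_0$ and $w_0$ by linear-time selection. Find the lightest interval by bucket counting, on a real RAM with the floor function. If there are more than $n$ intervals, one of the first $n+1$ is empty, so only these need to be examined. The total time is $O(n)$, and the algorithm does not need to know $m$. ∎

## 4. The lower bounds in Theorem 2

We first record the standard lattice example, with a proof for completeness.

**Lemma 7.** *For $d\ge2$ and large $n$, there are $n$ disjoint unit balls in $\mathbb R^d$ such that every weakly $\frac13$-balanced hyperplane meets $\Omega(n^{1-1/d})$ of them.*

*Proof.* We choose a lattice with minimum distance greater than $2$ such that, for each unit vector $u$, some shortest lattice vector $z$ satisfies $d^{-1/2}\le u\cdot z<2$.

For $d=2$, take the triangular lattice of side $2.1$. Some shortest vector makes an angle between $30^\circ$ and $60^\circ$ with $u$, and this vector works.

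For $d\ge3$, take $\frac32\{x\in\mathbb Z^d:\sum x_i\text{ is even}\}$. By symmetry assume $u_1\ge\dots\ge u_d\ge0$. The vector $z=\frac32(1,0,1,0,\dots,0)$ works, because
$$d^{-1/2}\le u_1+u_3\le u_1+\tfrac12(u_2+u_3)\le\sqrt{3/2}.$$

Given a point $y$ on a hyperplane with normal $u$, start at a nearest lattice point and take $O(1)$ steps along $\pm z$. We reach a lattice point within distance $1$ of the hyperplane and within distance $O(1)$ of $y$.

Center the balls at the $n$ lattice points closest to the origin. These points lie in a ball of radius $r=\Theta(n^{1/d})$ and include all lattice points in its interior. For a small constant $\kappa>0$ and large $n$, more than $5n/6$ of the unit balls lie within distance $(1-\kappa)r$ of the origin. A weakly $\frac13$-balanced hyperplane must therefore pass within that distance of the origin. It cuts the large ball in a $(d-1)$-dimensional ball of radius $\Omega(r)$. By the preceding paragraph, it meets $\Omega(r^{d-1})$ unit balls. ∎

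Let $q_0$ be a sufficiently large constant, and put $\rho=\lfloor n/q\rfloor=\lfloor m/n\rfloor+1$. Note that $\rho\ge n/(2q)$.

**Case 1: $q\ge q_0$.** Take a base family of $n_*=\lfloor n/\rho\rfloor\ge\lfloor q\rfloor$ disjoint balls and repeat each ball $\rho$ times. Add isolated balls to bring the total to $n$. There are at most $n(\rho-1)/2\le m$ intersecting pairs.

A weakly $\varepsilon$-balanced hyperplane has at most $(\frac12+\varepsilon)(n_*+1)$ base balls entirely on each side. It is therefore weakly $(\varepsilon+1/n_*)$-balanced for the base family.

Since $\varepsilon+1/n_*\le\frac13$, the base family of Lemma 7 gives the lower bound
$$\Omega\big(\rho\,n_*^{1-1/d}\big)=\Omega(nq^{-1/d}).$$
This is the required bound for $d\ge3$.

For $d=2$, let
$$K=\Big\lfloor\tfrac1{20}\log_2\min\{1/\varepsilon,q\}\Big\rfloor.$$
If $K<K_0$, the logarithm in Theorem 2 is bounded, and the preceding bound suffices. Otherwise $n_*\ge2^{20K}$ and $\varepsilon+1/n_*\le2\cdot2^{-20K}\le2^{-6K}$. The base family of Theorem 1 then gives the required bound
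$$\Omega\big(\rho\sqrt{n_*K}\big)=\Omega\big(\sqrt{(m+n)K}\big).$$

**Case 2: $q<q_0$.** Here the claimed bounds are $\Theta(n)$. For large $n$ we have $\mu:=\lfloor m/n\rfloor=\Omega(n)$, and $\mu\le(n-1)/2$. Place the $n$ centers on a line with spacing $2/\mu$. There are at most $n\mu\le m$ intersecting pairs.

A hyperplane that meets the segment spanned by the centers meets at least $\lfloor\mu/2\rfloor$ balls. If a hyperplane misses that segment, all the balls it misses lie on one side of it. If it is also weakly $\frac14$-balanced, it must meet at least $n/4$ balls. Either way it meets $\Omega(n)$ balls.

This completes the proof of Theorem 2. ∎
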